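\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}

\newcommand{\mJ}{\mathcal J}
\newcommand{\mF}{\mathcal F}
\newcommand{\mP}{\mathcal P}
\newcommand{\mS}{\mathcal S}
\newcommand{\mY}{\mathcal Y}
\newcommand{\mmp}{\mathbb P}
\newcommand{\mme}{\mathbb E}
\newcommand{\mmi}{\mathbb I}
\newcommand{\oV}{\overline V}
\newcommand{\av}{\mathsf M}
\newcommand{\eps}{\varepsilon}

\begin{document}
\pagestyle{plain}

\title{Sharp Bounds for Roy Models of Centralized Assignment under Stochastic Monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\textbf{Abstract}
\end{center}

We derive sharp bounds on returns to university programs and on the effects of admissions reforms in the Roy model of \cite{BHLMR}. Their bounds are for a common scalar grade, and they cease to be sharp once potential outcomes are assumed to be stochastically monotone in the grade. By attaching prices to the monotonicity restrictions, we obtain one formula for any number of programs, any consideration sets and multidimensional grades. When outcomes have regular densities, the formula is pointwise and functionally sharp under stability, continuity, Roy selection and monotonicity together. With a common grade, no regularity is needed if outcomes take finitely many values or if continuity is used only at the cutoffs. An example shows that some condition is needed otherwise. The earlier interval can be $(J-1)!$ times as wide as the sharp one with $J$ programs, and no formula of the earlier type is sharp with three programs.

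\section{Introduction}

In a stable centralized admission system, each student attends their favorite program among those whose cutoff they clear \citep{AL}. Comparing students on either side of a cutoff reveals the returns to a program for marginal applicants, as in \cite{KLM}. A reform of capacities or priorities also moves students who are far from every cutoff. The data do not reveal what these students would earn in their new programs.

\cite{BHLMR}, hereafter BHLMR, bound these missing outcomes with four assumptions: the assignment is stable, potential outcome distributions are continuous in the grade, rankings follow potential outcomes as in the Roy model, and each potential outcome is stochastically monotone in the admission score. For a common scalar grade, their Theorem~2 gives valid bounds on conditional potential outcome distributions. Their Theorem~3 gives pointwise sharp bounds on the distributional effect of a reform, without monotonicity and with continuity used only at the cutoffs. They note that adding monotonicity makes their bounds non-sharp, and they describe the sharp bounds as the values of a linear program over families of distribution functions. They do not analyze that program.

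We derive the sharp bounds. Monotonicity is the source of the difficulty, because it ties together students with different lists and grades, while each list ties together different programs. We attach a price to each monotonicity restriction. At given prices, the problem separates across students and is solved by one pass through each student's list. Every system of prices yields a valid bound, and we study the best of these bounds.

With a common grade, the best bound always equals the value of the linear program. The harder question is whether it is approached by models that satisfy all four assumptions, including continuity at every grade. We show that it is in two cases. The first allows multidimensional grades and program-specific scores, and requires outcomes with regular densities, such as those in the numerical illustration of BHLMR. The second has a common grade and finitely many outcomes, and requires nothing else. In both cases we obtain, up to closure, the identified set for the whole counterfactual distribution. Without any condition the statement is false: in one example the four assumptions identify a probability as $1/3$, whereas the linear program allows $2/3$.

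Two further findings concern the use of the model. First, the loss from bounding each list separately can be factorial in the number of programs, and it cannot be removed by adding further intersection bounds of the same type. Second, when each program has its own score and densities are regular, the continuity assumption does not tighten the bounds on population effects at all. With a common grade it can.

Monotonicity restrictions of this kind originate in \cite{MP} and \cite{BGIM}. \cite{MHM} and \cite{HMM} derive sharp bounds under stochastic monotonicity in Roy models with two sectors, and the former stress the difference between pointwise and functional sharpness. Dualizing restrictions on latent variables is a known method; see \cite{EGH}, \cite{BMM} and \cite{Schennach}. \cite{DR} identify the multipliers of first-order dominance constraints with nondecreasing utility functions, and \cite{SKK} use a shadow price to separate a bounding problem across covariate groups. \cite{Li} shows that such dual characterizations describe, in general, only the parameter values for which the restrictions hold up to an arbitrarily small error. Our separation argument belongs to this tradition. The main new step is the construction of models in which monotonicity and continuity hold exactly.

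Section~\ref{sec:frame} recalls the model. Section~\ref{sec:bounds} states the sharp bounds and compares them with the earlier ones. Section~\ref{sec:ext} discusses the role of continuity and what remains open. Proofs and an additional result are in the appendices.

\section{General framework and methodology}\label{sec:frame}

\subsection{Model primitives}

The model is that of BHLMR. The programs are $\mJ=\{1,\ldots,J\}$, and $\mJ^0=\mJ\cup\{0\}$ includes the outside option. A student has real potential outcomes $(Y_j)_{j\in\mJ^0}$, a grade $S$ with law $\mu$ on a compact set $\mS\subset\mathbb R^d$, and a rank-order list $P$ in a finite set $\mP$. Outcomes belong to a known closed set $\mY\subseteq[-\infty,\infty]$. Unrestricted outcomes correspond to $\mY=[-\infty,\infty]$.

Program $j$ uses the score $S_j=s_j(S)$, where $s_j$ is continuous and its range is an interval $\mathcal T_j$. Its cutoff is $c_j$. The budget set is $B(s)=\{j\in\mJ:s_j(s)\geq c_j\}$, and $p(B(s))$ is the first program of list $p$ that belongs to $B(s)$, or $0$ if there is none. We speak of a \emph{common grade} when $\mS=[0,1]$ and $S_j=S$ for all $j$.

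Each list has a consideration set $\mathcal C(p)$ with $p\cup\{0\}\subseteq\mathcal C(p)\subseteq\mJ^0$. Write $j\succ_p k$ if $j$ is listed in $p$, $k\in\mathcal C(p)$, and $k$ is unlisted or listed below $j$. This is a strict partial order, and $\succeq_p$ is its reflexive version.

\subsection{What the analyst observes}

A student assigned to $D$ obtains $Y=Y_D$. The analyst knows $\mu$, the cutoffs and, for every $s$, the law of $(P,Y)$ given $S=s$. Let $\pi_s(p):=\mmp[P=p\vert S=s]$, and let $\mu_{j,t}$ be the law of $S$ given $S_j=t$, which is carried by $\{s:s_j(s)=t\}$. We maintain that $\pi_s(p)$ is positive and continuous in $s$, and that $\mu_{j,t}$ is weakly continuous in $t$. With a common grade, $\mu_{j,t}$ is the point mass at $t$.

\subsection{Parameters of interest}

The unknowns are the CDFs $F_j(y\vert p,s)=\mmp[Y_j\leq y\vert P=p,S=s]$. A \emph{family} $F$ is a collection of distributions $F_j(\cdot\vert p,s)$ on $\mY$, Borel in $s$, which we identify with their CDFs. We consider the parameters
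\begin{equation}\label{eq:Theta}
\Theta_g(F):=\int\sum_{p\in\mP}\pi_s(p)\sum_{j\in\mJ^0}\int g_j(u,p,s)\,dF_j(u\vert p,s)\,d\sigma(s),
\end{equation}
where $\sigma$ is a finite measure on $\mS$ and each $g_j$ is bounded, Borel in $s$ and continuous in $u\in\mY$.

With $\sigma=\mu$ and $r$ continuous on $\mY$, this covers causal parameters $\mme[r(Y_j)-r(Y_k)]$. It also covers $\mme[r(Y^c)]$, where $Y^c=Y_{\varphi^c(P,S)}$ is the outcome under a known Borel counterfactual assignment $\varphi^c$. A point mass $\sigma$ gives parameters conditional on a grade. The two objects bounded by BHLMR, namely $F_j(y\vert p,s)$ and
\[
\theta(y):=\mmp[Y^c\leq y]-\mmp[Y\leq y],
\]
are limits of such parameters. They are treated in section~\ref{sec:cf}.

\subsection{Identifying assumptions}

For $j\in\mJ$, the CDF of $Y_j$ given $S_j=t$ is
\[
G^F_j(y\vert t):=\int\sum_{p\in\mP}\pi_s(p)F_j(y\vert p,s)\,d\mu_{j,t}(s).
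\]

\begin{assumption}[Stability]\label{a:stab}
$D=P(B(S))$.
\end{assumption}

\begin{assumption}[Continuity]\label{a:cont}
$s\mapsto F_j(y\vert p,s)$ is continuous for all $j\in\mJ^0$, $p$ and $y$.
\end{assumption}

\begin{assumption}[Roy]\label{a:roy}
$j\succ_P k$ implies $Y_j\geq Y_k$.
\end{assumption}

\begin{assumption}[Monotonicity]\label{a:mon}
$t\mapsto G^F_j(y\vert t)$ is nonincreasing for all $j\in\mJ$ and $y$.
\end{assumption}

We suppose throughout that some model satisfying Assumptions~\ref{a:stab}--\ref{a:mon} generates the data. We call its family $F^0$ and write $G^0_j:=G^{F^0}_j$.

\subsection{The identified set}

Let $A(p,s)$ be the set of alternatives $k$ such that $s$ is in the closure of $\{s'\in\mS:p(B(s'))=k\}$. Assumptions~\ref{a:stab} and~\ref{a:cont} identify $F_k(\cdot\vert p,s)$ for $k\in A(p,s)$, as a limit of observed CDFs. With a common grade, $A(p,s)$ consists of the assignment at $s$ and the assignment just below $s$.

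\begin{definition}\label{def:sets}
Let $K(p,s)$ be the set of vectors $(F_j)_{j\in\mJ^0}$ of distributions on $\mY$ such that $F_k=F_k^0(\cdot\vert p,s)$ for $k\in A(p,s)$, and $F_j\leq F_k$ whenever $j\succ_pk$. Define three nested sets of families:
\begin{enumerate}[(i)]
\item $\mF^R$ contains the families with $F(\cdot\vert p,s)\in K(p,s)$ for all $(p,s)$;
\item $\mF^{LP}$ contains the members of $\mF^R$ that satisfy Assumption~\ref{a:mon};
\item $\mF$ contains the members of $\mF^{LP}$ that satisfy Assumption~\ref{a:cont} and put no mass at $\pm\infty$.
\end{enumerate}
\end{definition}

All three sets are convex and depend on $F^0$ only through the data. The set $\mF$ is the identified set under Assumptions~\ref{a:stab}--\ref{a:mon}. Indeed, the family of any model that satisfies them and generates the data is in $\mF$. Conversely, given $F\in\mF$, the quantile coupling used by BHLMR, $Y_j:=F_j^{-1}(U\vert P,S)$ with $U$ uniform and independent of $(P,S)$, produces such a model. Theorem~3 of BHLMR optimizes $\theta(y)$ over $\mF^R$. The constraints that define $\mF^{LP}$ are those of the linear program they describe.

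\section{Sharp bounds}\label{sec:bounds}

\subsection{Bounds from prices}

For continuous nondecreasing $h:\mY\to\mathbb R$, let $H^F_{j,h}(t):=\int h\,dG_j^F(\cdot\vert t)$. Assumption~\ref{a:mon} holds if and only if all these functions are nondecreasing.

\begin{definition}
A \emph{price system} $\lambda$ is a finite collection of triplets $(j_i,h_i,\rho_i)$, where $j_i\in\mJ$, $h_i:\mY\to\mathbb R$ is continuous and nondecreasing, and $\rho_i$ is a finite positive measure on $\{(t,t')\in\mathcal T_{j_i}^2:t\leq t'\}$. Its \emph{slack} at $F$ is
\[
\ell_\lambda(F):=\sum_i\int\left[H^F_{j_i,h_i}(t')-H^F_{j_i,h_i}(t)\right]d\rho_i(t,t').
\]
\end{definition}

A price system taxes high outcomes at low scores and subsidizes them at high scores. Let $\gamma_i:=\int(\mu_{j_i,t'}-\mu_{j_i,t})\,d\rho_i(t,t')$, a signed measure on $\mS$, and let $\nu:=\sigma+\sum_i\vert\gamma_i\vert$. The payoff net of prices is
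\[
f_j(u,p,s):=g_j(u,p,s)\frac{d\sigma}{d\nu}(s)+\sum_{i:\,j_i=j}h_i(u)\frac{d\gamma_i}{d\nu}(s).
\]
For $v\in(0,1)$, let $R(p,s,v)$ be the set of $u\in\mY^{\mJ^0}$ such that $u_j\geq u_k$ whenever $j\succ_pk$, and $u_k$ is the $v$-quantile of the identified CDF $F_k^0(\cdot\vert p,s)$ for each $k\in A(p,s)$. Our bound is
\begin{equation}\label{eq:V}
\oV(g):=\inf_\lambda V(g,\lambda),\quad
V(g,\lambda):=\int\sum_{p\in\mP}\pi_s(p)\int_0^1\max_{u\in R(p,s,v)}\sum_{j\in\mJ^0}f_j(u_j,p,s)\,dv\,d\nu(s).
\end{equation}
It involves only identified quantities.

The maximum in~(\ref{eq:V}) is found by a recursion along the list $p=(p_1,\ldots,p_L)$. For $k\in A(p,s)$, reset $f_k$ to $-\infty$ except at the prescribed quantile. Dropping $(p,s)$, let
\[
Z_{L+1}(x):=\sum_{k\in\mathcal C(p)\setminus p}\max_{u\leq x}f_k(u),\qquad
Z_i(x):=\max_{u\leq x}\{f_{p_i}(u)+Z_{i+1}(u)\}.
\]
The maximum is $Z_1(\max\mY)+\sum_{k\notin\mathcal C(p)}\max_uf_k(u)$. With $n$ possible outcomes, this takes $O(Jn)$ operations.

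\begin{proposition}\label{prop:valid}
For every price system, $V(g,\lambda)=\max_{F\in\mF^R}\{\Theta_g(F)+\ell_\lambda(F)\}$. Consequently, $-\oV(-g)\leq\Theta_g(F)\leq\oV(g)$ for all $F\in\mF^{LP}$, and in particular for all $F\in\mF$.
\end{proposition}

Zero prices give the sharp bound without monotonicity, which is the case covered by Theorem~3 of BHLMR.

\subsection{Sharpness with general grades}

Let
\[
b_j(t):=\int\sum_{p\in\mP}\pi_s(p)\mmi\{j\notin A(p,s)\}\,d\mu_{j,t}(s)
\]
be the share of students with score $S_j=t$ whose distribution of $Y_j$ is not identified by stability and continuity.

\begin{assumption}[Regular densities]\label{a:reg}
$\mY=[-\infty,\infty]$, and $F^0\in\mF$ can be chosen with the following properties.
\begin{enumerate}[(a)]
\item Each $F^0_j(\cdot\vert p,s)$ has a density that is positive and jointly continuous on $\mathbb R\times\mS$, and $F_j^0(y\vert p,s)<F_k^0(y\vert p,s)$ for all real $y$ and all $s$ whenever $j\succ_pk$.
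\item The smallest hazard rates $\kappa_+(y):=\min_{j,p,s}\partial_yF_j^0/(1-F_j^0)$ and $\kappa_-(y):=\min_{j,p,s}\partial_yF_j^0/F_j^0$ satisfy $\int_0^\infty\kappa_+=\int_{-\infty}^0\kappa_-=\infty$.
\item For each $j\in\mJ$, one of the following holds:
\begin{enumerate}[(i)]
\item $b_j(t)>0$ for all $t$;
\item the nonzero values of $b_j$ are bounded away from zero, and $\partial_tG^0_j(y\vert t)$ exists and is negative and jointly continuous.
\end{enumerate}
\end{enumerate}
\end{assumption}

Assumption~\ref{a:reg} asks for one regular model that fits the data. It does not restrict the other members of $\mF$. Given (a), part (b) holds for log-concave densities. Part (c)(i) holds as soon as one list in $\mP$ omits program $j$, and then monotonicity need not be strict anywhere. Part (c)(ii) accommodates a program that receives all students at some scores. Appendix~\ref{app:add} verifies the assumption in the lognormal design of BHLMR.

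\begin{theorem}\label{thm:general}
Under Assumptions~\ref{a:stab}--\ref{a:reg}, for every parameter of the form~(\ref{eq:Theta}), the identified set $\{\Theta_g(F):F\in\mF\}$ is an interval with endpoints $-\oV(-g)$ and $\oV(g)$.
\end{theorem}

Here and below, the endpoints of an interval need not belong to it. The proof first finds a continuous family that nearly attains $\oV(g)$ and is nearly monotone. It then removes the remaining violations, one program at a time, by adjusting the distributions that the data do not identify. The adjustment is small enough to preserve the Roy ordering.

\subsection{Sharpness with common scalar grade}

With a common grade, we can dispense with Assumption~\ref{a:reg} in two ways.

\begin{theorem}\label{thm:common}
Suppose that the grade is common and that Assumptions~\ref{a:stab}--\ref{a:mon} hold. For every parameter of the form~(\ref{eq:Theta}):
\begin{enumerate}[(a)]
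\item For any $\mY$, $\{\Theta_g(F):F\in\mF^{LP}\}=[-\oV(-g),\oV(g)]$.
\item Let $\mY$ be a finite subset of $\mathbb R$. For every $\eps>0$, each $F\in\mF^{LP}$ coincides with a member of $\mF$ outside a set of grades of $\sigma$-measure at most $\eps$. Hence $\{\Theta_g(F):F\in\mF\}$ is an interval with endpoints $-\oV(-g)$ and $\oV(g)$.
\end{enumerate}
\end{theorem}

Part (a) uses continuity only at the cutoffs, as Theorem~3 of BHLMR does, and allows mass at any infinite points of $\mY$. It requires no constraint qualification. Its proof uses only the Borel measurability of $\pi_s(p)$, so the support of the lists may vary with the grade.

\subsection{Sharp bounds on counterfactual distributions}\label{sec:cf}

Let $a_j(p,s)\geq0$ be bounded Borel weights, normalized so that
\[
Q_F(y):=\int\sum_{p\in\mP}\pi_s(p)\sum_{j\in\mJ^0}a_j(p,s)F_j(y\vert p,s)\,d\sigma(s)
\]
is a CDF. With $\sigma=\mu$ and $a_j=\mmi\{\varphi^c=j\}$, $Q_F$ is the CDF of $Y^c$, so that $\theta(y)=Q_F(y)-\mmp[Y\leq y]$. Other choices give the CDF of $Y_j$ and the conditional CDF $F_j(\cdot\vert p,s)$. For $r$ continuous on $\mY$, write $\oV(r)$ for~(\ref{eq:V}) with $g_j(u,p,s)=a_j(p,s)r(u)$.

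\begin{theorem}\label{thm:cf}
Let $\mathcal G=\mF$ under the conditions of Theorem~\ref{thm:general} or of Theorem~\ref{thm:common}(b), or let $\mathcal G=\mF^{LP}$ under those of Theorem~\ref{thm:common}(a).
\begin{enumerate}[(a)]
\item The weak closure of $\{Q_F:F\in\mathcal G\}$ is the set of distributions $Q$ on $\mY$ such that $\int r\,dQ\leq\oV(r)$ for all continuous $r$.
\item Fix $y\in\mathbb R$. Let $r_n$ equal $1$ up to $y$, equal $0$ from $y+1/n$ on, and be linear in between. Then $\{Q_F(y):F\in\mathcal G\}$ is an interval with endpoints
\[
-\lim_{n\to\infty}\oV(-r_n)\qquad\mbox{and}\qquad\lim_{n\to\infty}\oV(r_n).
\]
\end{enumerate}
\end{theorem}

Part (b) gives the sharp version of Theorem~2 of BHLMR and extends their Theorem~3 to the full set of assumptions. Part (a) is functional sharpness.

\subsection{Illustration}

We compare these bounds with those of BHLMR, which we first recall. Let $L_j(y\vert p,s)$ be the largest $F^0_k(y\vert p,s)$ over $k\in A(p,s)$ with $k\succeq_pj$, or $0$ if there is no such $k$. Let $U_j(y\vert p,s)$ be the smallest over $k\in A(p,s)$ with $j\succeq_pk$, or $1$ if there is none. With a common grade, define $\tilde L_j$ by
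\begin{equation}\label{eq:old}
\pi_s(p)\tilde L_j(y\vert p,s):=\sup_{s'\geq s}\sum_{p'}\pi_{s'}(p')L_j(y\vert p',s')-\sum_{p'\neq p}\pi_s(p')U_j(y\vert p',s).
\end{equation}
Define $\tilde U_j$ by exchanging $L$ and $U$ and taking the infimum over $s'\leq s$. Their Theorem~2 states that $\max\{L_j,\tilde L_j\}\leq F_j\leq\min\{U_j,\tilde U_j\}$. They bound $\theta(y)$ by inserting these bounds for each $(p,s)$. We call the result the \emph{plug-in interval}.

Consider the following design. The grade is common and uniform, and all cutoffs equal $1/2$. There are $n$ nonempty lists, with $\pi_s(p)=1/n$ and $\mathcal C(p)=\mJ^0$, and each program heads some list. The outcome $Y$ is $0$ when $S<1/2$. When $S\geq1/2$, it is Bernoulli with mean $1/n$ given $(P,S)$. The reform admits students with $S<1/2$ and a list $p$ in a subset $\mP'\subseteq\mP$ to a listed program $\varphi(p)$, and it moves nobody else. Let $E_p:=\{k:k\succeq_p\varphi(p)\}$ and
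\begin{equation}\label{eq:tau}
\tau:=\max\Big\{\sum_{p\in\mP'}x_p:\;x\geq0,\;\sum_{p\in\mP':\,k\in E_p}x_p\leq1\mbox{ for all }k\in\mJ\Big\}.
\end{equation}
This is the fractional matching number of the sets $E_p$.

\begin{proposition}\label{prop:gap}
In this design, for any $\mY\supseteq\{0,1\}$, the identified set for $\theta(0)$ under Assumptions~\ref{a:stab}--\ref{a:mon} has endpoints $-\tau/(2n)$ and $0$. For each $s<1/2$, the sharp upper bound on $\mmp[Y^c>0\vert S=s]$ is $\tau/n$. The plug-in interval for $\theta(0)$ is $[-\vert\mP'\vert/(2n),0]$.
\end{proposition}

Suppose first that all $J!$ complete lists occur and that the reform gives everyone their first choice. Then $\tau=J$. The plug-in interval is $[-1/2,0]$, which is $(J-1)!$ times as wide as the sharp one.

Suppose next that $J=3$, that the lists are $(1,2,3)$, $(2,3,1)$ and $(3,1,2)$, and that the reform gives all rejected students their second choice. Then $\tau=3/2$, so the sharp upper bound on $\mmp[Y^c>0\vert S=s]$ is $1/2$ for $s<1/2$. Every observed probability $\mmp[P=p,Y\leq y\vert S=s']$ is a multiple of $1/9$. Finite sums, differences, suprema, infima and limits preserve this property. Hence \emph{no formula built from the observed probabilities with these operations is sharp for all designs with three programs}. By~(\ref{eq:old}), the plug-in bound on this conditional probability is such a formula.

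Finally, any collection of distinct nonempty subsets of $\mJ$ can serve as the sets $E_p$. It suffices to list each subset in some order, let $\varphi(p)$ be its last element, and add unmoved one-program lists where needed. Any general formula for the sharp bounds must therefore solve every fractional matching problem.

\section{Discussion and extensions}\label{sec:ext}

\subsection{Information at the cutoffs}

With a common grade, the distributions identified at a cutoff can restrict outcomes far from it. Take binary outcomes, $0<c_1<c_2<1$, and the equally likely lists $(1,2)$ and $(2,1)$. Let all potential outcomes equal $1$, except that $Y_0=0$ on list $(2,1)$. At $s=c_1$, the analyst learns that $Y_0=1$ on the first list and $Y_1=1$ on the second. The Roy ordering gives $Y_2=1$ on both lists, and monotonicity extends this to all $s\geq c_1$. Without continuity, $\mmp[Y_2=1\vert S=s]=1/2$ for all $s$ is also possible: set all outcomes to $0$ on the second list for $s<c_1$, and set $Y_2=Y_0=0$ on the first list for $s\geq c_1$.

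This effect disappears when each program has its own score.

\begin{proposition}\label{prop:nocut}
Let $S=(S_1,\ldots,S_J)$ have a positive continuous density on $[0,1]^J$, and let Assumptions~\ref{a:stab}--\ref{a:reg} hold. When $\sigma=\mu$, dropping Assumption~\ref{a:cont} from the model changes neither endpoint of the identified set for $\Theta_g$ or for $\theta(y)$.
\end{proposition}

\subsection{Continuity away from the cutoffs}

One might hope that the linear program is sharp under Assumptions~\ref{a:stab}--\ref{a:mon} with no further condition. It is not.

\begin{proposition}\label{prop:counter}
There is a model with two programs, a common grade, zero cutoffs and $\mY=[0,3]$ that satisfies Assumptions~\ref{a:stab}--\ref{a:mon} and has the following property. The probability $\mmp[Y_1\leq1\vert S>1/2]$ equals $1/3$ for every $F\in\mF$, and it equals $2/3$ for some $F\in\mF^{LP}$.
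\end{proposition}

In the example, selection oscillates on both sides of one grade. Each side implies a restriction, and continuity forces the two restrictions to hold at the same grade. Thus neither Assumption~\ref{a:reg} nor the finiteness of $\mY$ can simply be deleted from the statements about $\mF$ in Theorem~\ref{thm:cf}. For such irregular data our bounds remain valid, but we do not have a formula for the sharp ones. We also do not claim that each part of Assumption~\ref{a:reg} is necessary.

\subsection{Inference}

Suppose that $\sigma=\mu$, that the $\gamma_i$ have densities with respect to $\mu$, and that no score has an atom at its cutoff. Then $V(g,\lambda)$ is the unconditional mean of a known function of $(P,S,Y)$, because the only prescribed coordinate in $R(p,s,v)$ is the realized outcome. It can be estimated without estimating a distribution for each list, which matters because many lists are rare. A poor choice of $\lambda$ widens the bound but leaves it valid, a feature of dual bounds that \cite{JLS} exploit in another setting. Prices concentrated at cutoffs still call for local estimation. We leave a formal treatment of inference for future work.

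\appendix
\numberwithin{equation}{section}

\section{Proofs of results in the main text}

We use the Arsenin--Kunugui theorem \citep[Theorem~18.18]{Kechris} in the following form. If a Borel subset of a product of two Polish spaces has compact sections, then its projection on the first factor is Borel, and a point can be selected from each nonempty section in a Borel way. We write $\Theta$ and $\oV$ for $\Theta_g$ and $\oV(g)$. The sets of families are convex and $\Theta$ is affine, so all the sets of parameter values are intervals. Lower endpoints for $\Theta_g$ follow from upper endpoints for $\Theta_{-g}$.

\subsection{Validity and separation}

\begin{proof}[Proof of Proposition~\ref{prop:valid}]
By the definition of $f_j$,
\begin{equation}\label{eq:lagr}
\Theta(F)+\ell_\lambda(F)=\int\sum_p\pi_s(p)\sum_j\int f_j(u,p,s)\,dF_j(u\vert p,s)\,d\nu(s).
\end{equation}
If $F\in\mF^R$, the vector of $v$-quantiles of $F(\cdot\vert p,s)$ belongs to $R(p,s,v)$. Writing each inner integral as an integral over $v$ shows that~(\ref{eq:lagr}) is at most $V(g,\lambda)$.

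The set $R(p,s,v)$ is compact, and it contains the quantile vector of $F^0$. By the Arsenin--Kunugui theorem, the maximum in~(\ref{eq:V}) is Borel and has a Borel maximizer $u(p,s,v)$. The laws of the coordinates of $u(p,s,U)$, with $U$ uniform, form a member of $\mF^R$ at which~(\ref{eq:lagr}) equals $V(g,\lambda)$. The last claim follows because $\ell_\lambda\geq0$ on $\mF^{LP}$.
\end{proof}

In particular, $\Theta(F^0)\leq\oV\leq V(g,0)$, so $\oV$ is finite.

\begin{lemma}\label{lem:sep}
Let $\mathcal G\subseteq\mF^R$ be convex, contain $F^0$, and satisfy $\sup_{\mathcal G}(\Theta+\ell_\lambda)=V(g,\lambda)$ for all $\lambda$. Let $(\lambda_z)_{z\in\mathcal Z}$ be price systems indexed by a compact metric space. Suppose that $z\mapsto\ell_{\lambda_z}(F)$ is continuous for each $F\in\mathcal G$, and that $\int\ell_{\lambda_z}d\rho(z)$ is the slack of a price system for each finite positive measure $\rho$. Then for every $\delta>0$ there is $F\in\mathcal G$ with $\Theta(F)>\oV-\delta$ and $\ell_{\lambda_z}(F)>-\delta$ for all $z$.
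\end{lemma}

\begin{proof}
Suppose not. Then the convex set $\{(\Theta(F)-\oV,\,z\mapsto\ell_{\lambda_z}(F)):F\in\mathcal G\}$ in $\mathbb R\times C(\mathcal Z)$ is disjoint from the open convex set $\{(x,\phi):x>-\delta,\ \min\phi>-\delta\}$. The Hahn--Banach and Riesz theorems give $\alpha\geq0$ and a finite positive measure $\rho$, not both zero, such that
\[
\alpha\left(\Theta(F)-\oV\right)+\int\ell_{\lambda_z}(F)\,d\rho(z)\leq-\delta\left(\alpha+\rho(\mathcal Z)\right)\quad\mbox{for all }F\in\mathcal G.
\]
All slacks are nonnegative at $F^0$, so $\alpha>0$. Dividing by $\alpha$ gives a price system $\lambda$ with $V(g,\lambda)\leq\oV-\delta$, a contradiction.
\end{proof}

\subsection{General grades}

This subsection maintains Assumption~\ref{a:reg}. By Scheff\'e's lemma, $F^0$ is jointly continuous in $(y,s)$. Let $\mF^{cont}$ be the set of members of $\mF^R$ that satisfy Assumption~\ref{a:cont} and put no mass at $\pm\infty$.

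Fix $\eps\in(0,1)$, let $y_\eps:=1+1/\eps$, and define $\chi$ by
\[
1-\chi(y):=\min\Big\{1,\;\eps\exp\Big(\int_{y_\eps}^{\max\{y,y_\eps\}}\kappa_++\int_{\min\{y,-y_\eps\}}^{-y_\eps}\kappa_-\Big)\Big\}.
\]
Then $\chi=1-\eps$ on $[-y_\eps,y_\eps]$. By Assumption~\ref{a:reg}(b), $\chi$ is Lipschitz and vanishes outside $[-N+2,N-2]$ for some $N$. Let $I:=[-N,N]$. For $0<\eta<\eps/4$, define the averaging operator
\[
\av X(y):=\frac1\eta\int_\eta^{2\eta}X(y+z)\,dz.
\]
If $\vert X\vert\leq a$, then $\av X$ is bounded by $a$ and is $(2a/\eta)$-Lipschitz. The operator $\av^2$ averages over shifts in $[2\eta,4\eta]$. For $F\in\mF^R$, set
\[
TF:=F^0+(1-\eps)\av^2\left[\chi(F-F^0)\right],
\]
where all operations act on the variable $y$.

\begin{lemma}\label{lem:smooth}
There is $m\in(0,\eps]$ such that the following hold for all small enough $\eta$, uniformly over $F\in\mF^R$ and $(p,s)$.
\begin{enumerate}[(a)]
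\item $TF-F^0$ is $(2/\eta)$-Lipschitz in $y$ and vanishes for $\vert y\vert\geq N-1$. Its component $k$ vanishes if $k\in A(p,s)$.
\item On $I$, $TF_j(y)-2my$ is nondecreasing, and $TF_k-TF_j\geq2m$ whenever $j\succ_pk$.
\item $F_j(y+2\eta)-3\eps\leq TF_j(y)\leq F_j(y+\eps)+3\eps$ for $\vert y\vert\leq1/\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the definition. For (b), let $F^\chi:=(1-\chi)F^0+\chi F$, which satisfies the Roy ordering. The Stieltjes measure of $F^\chi_j$ is
\[
\chi\,dF_j+\left[(1-\chi)\partial_yF_j^0+\chi'(F_j-F_j^0)\right]dy.
\]
For almost all $y>y_\eps$, we have $-(1-\chi)\kappa_+\leq\chi'\leq0$ and $F_j-F_j^0\leq1-F_j^0$. For almost all $y<-y_\eps$, we have $0\leq\chi'\leq(1-\chi)\kappa_-$ and $F_j-F_j^0\geq-F_j^0$. In between, $\chi'=0$. Hence the bracket is nonnegative and $F^\chi_j$ is nondecreasing. Now
\[
TF=(1-\eps)\av^2F^\chi+\left[F^0-(1-\eps)\av^2F^0\right].
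\]
The first term is nondecreasing and satisfies the Roy ordering. The second does not depend on $F$. As $\eta\to0$, it tends to $\eps F^0$ in $C^1(I)$, uniformly in $(p,s)$. Assumption~\ref{a:reg}(a) and compactness give (b).

For $\vert y\vert\leq1/\eps$, we have $TF=F^0+(1-\eps)^2\av^2(F-F^0)$. Thus $\vert TF-\av^2F\vert\leq2\eps+\vert F^0-\av^2F^0\vert\leq3\eps$ for small $\eta$, which gives (c).
\end{proof}

Say that $F'$ is \emph{$\eps$-close} to $F$ at $s$ if, for all $j$, $p$ and $\vert y\vert\leq1/\eps$,
\begin{equation}\label{eq:close}
F_j(y+2\eta\vert p,s)-4\eps\leq F'_j(y\vert p,s)\leq F_j(y+\eps\vert p,s)+4\eps.
\end{equation}
For $h$ continuous on $[-\infty,\infty]$, the difference $\int h\,dF'_j-\int h\,dF_j$ then tends to zero with $\eps$, uniformly over such pairs. To see this, approximate $h$ uniformly by a $C^1$ function with compactly supported derivative, integrate by parts, and use $\int[F_j(y+\eps)-F_j(y)]dy\leq\eps$. By dominated convergence, the same uniform statement holds for $\Theta$ and for~(\ref{eq:lagr}).

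\begin{lemma}\label{lem:cont}
For every price system, $\sup_{F\in\mF^{cont}}\{\Theta(F)+\ell_\lambda(F)\}=V(g,\lambda)$.
\end{lemma}

\begin{proof}
Let $F^*\in\mF^R$ attain the maximum in Proposition~\ref{prop:valid}. Fix $\eps$ and a small $\eta$. View $\Delta:=TF^*-F^0$ as a Borel map from $\mS$ to the separable Banach space $C(I)^{\mJ^0\times\mP}$, extended by zero outside $I$. By Lusin's theorem, its restriction to some compact set $E$ with $\nu(\mS\setminus E)<\eps$ is continuous.

The sets $\{s:k\in A(p,s)\}$ are closed. Hence each $s_0\in E$ has an open neighborhood $O$ such that, for $s\in O$ and all $j$ and $p$:
\begin{itemize}
\item $A(p,s)\subseteq A(p,s_0)$;
\item $F_j^0(\cdot\vert p,s)-F_j^0(\cdot\vert p,s_0)$ and its derivative are bounded by $m$ on $I$;
\item $\Vert\Delta(s)-\Delta(s_0)\Vert_\infty\leq\eps$ if $s\in E$.
\end{itemize}
By the first two properties and Lemma~\ref{lem:smooth}(a)--(b), $F^0(\cdot\vert p,s)+\Delta(\cdot\vert p,s_0)\in K(p,s)$ for $s\in O$.

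Cover $E$ by finitely many such neighborhoods $O_i$ of points $s_i$. Choose continuous $\psi_i\geq0$ supported in $O_i$, whose sum is at most $1$ and equals $1$ on $E$. Since $K(p,s)$ is convex, the family
\[
F^0(y\vert p,s)+\sum_i\psi_i(s)\Delta(y\vert p,s_i)
\]
belongs to $\mF^{cont}$. By Lemma~\ref{lem:smooth}(c), it is $\eps$-close to $F^*$ on $E$. The integrand in~(\ref{eq:lagr}) is bounded, so letting $\eps\to0$ proves the claim.
\end{proof}

The next lemma turns approximate monotonicity into exact monotonicity.

\begin{lemma}\label{lem:repair}
For every $\eps\in(0,1)$, there are $\eta>0$, $\delta\in(0,\eps]$ and a finite set $\mathcal H$ of continuous nondecreasing functions on $\mY$ with the following property. If $F\in\mF^{cont}$ and
\begin{equation}\label{eq:almost}
H^F_{j,h}(t')-H^F_{j,h}(t)>-\delta\quad\mbox{for all }j\in\mJ,\ h\in\mathcal H,\ t\leq t',
\end{equation}
then some $\hat F\in\mF$ is $\eps$-close to $F$ at every $s$.
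\end{lemma}

\begin{proof}
\emph{Step 1: weights on the unidentified distributions.} Fix $j\in\mJ$. The set $\{(p,s):j\notin A(p,s)\}$ is open, so $b_j$ is lower semicontinuous and $O_j:=\{t:b_j(t)>0\}$ is open in $\mathcal T_j$. In both cases of Assumption~\ref{a:reg}(c), $b_j\geq b$ on $O_j$ for some $b>0$. In case (i), this follows from the compactness of $\mathcal T_j$.

For each $t_0\in O_j$, choose a continuous function of $(p,s)$, lying between $0$ and $\mmi\{j\notin A(p,s)\}$, whose conditional mean given $S_j=t$ exceeds $b/2$ at $t=t_0$. It then exceeds $b/2$ for $t$ near $t_0$. Combine these functions with a locally finite partition of unity on $O_j$, evaluated at $s_j(s)$, and divide the result by its conditional mean. This gives $w_j(p,s)\in[0,2/b]$, continuous on $\{s:s_j(s)\in O_j\}$, such that
\begin{equation}\label{eq:w}
w_j(p,s)=0\mbox{ if }j\in A(p,s),\qquad\int\sum_p\pi_s(p)w_j(p,s)\,d\mu_{j,t}(s)=1\mbox{ for }t\in O_j.
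\end{equation}
Set $w_j:=0$ when $s_j(s)\notin O_j$. These weights do not depend on $\eps$, $\eta$, $\delta$ or $F$.

\emph{Step 2: a monotone target.} The constants $\eta$ and $\delta$ are chosen in Step~3. For $y\in\mathbb R$, let
\[
h_y(u):=-\frac1\eta\int_\eta^{2\eta}\chi(y+z)\mmi\{u\leq y+z\}\,dz.
\]
These functions are nondecreasing, bounded by $1$, $(1/\eta)$-Lipschitz and constant on each side of $I$. By the Arzel\`a--Ascoli theorem, finitely many of them approximate all the others uniformly within $\delta$. Let $\mathcal H$ be such a finite set, and let $F\in\mF^{cont}$ satisfy~(\ref{eq:almost}).

Drop the index $j$ from $G^0_j$ and $G^F_j$, and define the jointly continuous functions of $(y,t)$
\[
\Gamma:=\av\left[\chi(G^F-G^0)\right],\qquad X:=\av G^0+\Gamma.
\]
We have $X(y,t)=\av[(1-\chi)G^0](y,t)-H^F_{j,h_y}(t)$, and the first term is nonincreasing in $t$. By~(\ref{eq:almost}), $X(y,t')\leq X(y,t)+3\delta$ for $t\leq t'$. Hence the running minimum $W(y,t):=\min_{t''\leq t}X(y,t'')$ satisfies $W\leq X\leq W+3\delta$. Let
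\[
\hat G:=\operatorname{median}\left(W,\;\av G^0,\;W+3\delta\right),\qquad e:=\hat G-X.
\]
As the median of three continuous functions that are nonincreasing in $t$, $\hat G$ is continuous and nonincreasing in $t$. It is the projection of $\av G^0$ on the interval $[W,W+3\delta]$, which contains $X$. Therefore
\begin{equation}\label{eq:e}
\vert e\vert\leq\min\{3\delta,\vert\Gamma\vert\}.
\end{equation}
If $t\notin O_j$, then $G^F(\cdot\vert t)=G^0(\cdot\vert t)$, so $\Gamma$ and $e$ vanish at $t$. By~(\ref{eq:e}), $\av\Gamma$ and $\av e$ also vanish for $\vert y\vert\geq N-1$.

\emph{Step 3: the corrected family.} Let $\zeta_j(y):=\min\{1,\max\{N-\vert y\vert,0\}\}$ if $j$ satisfies case (i) of Assumption~\ref{a:reg}(c), and $\zeta_j:=0$ otherwise. Define
\begin{align*}
d_j&:=(1-\eps)\left[\av e+\zeta_j(\av^2G^0-G^0)\right],\\
\hat F_j(y\vert p,s)&:=TF_j(y\vert p,s)+w_j(p,s)\,d_j(y,s_j(s)),
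\end{align*}
and $\hat F_0:=TF_0$. The function $d_j$ is continuous. It vanishes for $\vert y\vert\geq N$ and for $t\notin O_j$. Since $w_j$ is bounded, the product $w_jd_j$ is continuous, including where $s_j(s)$ is on the boundary of $O_j$. The family $TF$ is continuous in $s$ by dominated convergence. Thus $\hat F$ satisfies Assumption~\ref{a:cont}.

We now choose the constants, independently of $F$. First take $\eta$ so small that Lemma~\ref{lem:smooth} applies and, for each program $j$:
\begin{itemize}
\item in case (i), $w_j\zeta_j(\av^2G^0-G^0)$ is bounded by $m/2$ and is $(m/2)$-Lipschitz in $y$;
\item otherwise, $G^0-(1-\eps)\av^2G^0$ is nonincreasing in $t$ for $y\in I$.
\end{itemize}
The first is possible because $\av^2G^0\to G^0$ in $C^1(I)$, uniformly in $t$. The second is possible because the derivative in $t$ converges uniformly on $I\times\mathcal T_j$ to $\eps\partial_tG^0<0$. Then take $\delta$ so small that $w_j\av e$ is bounded by $m/2$ and is $(m/2)$-Lipschitz in $y$, which~(\ref{eq:e}) permits.

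The correction $w_jd_j$ is now bounded by $m$ and is $m$-Lipschitz in $y$. By Lemma~\ref{lem:smooth}(b), the $\hat F_j$ are nondecreasing and satisfy the Roy ordering on $I$. They are continuous in $y$ and equal $F^0_j$ outside $I$. By~(\ref{eq:w}), $\hat F_k=F^0_k$ for $k\in A(p,s)$. Hence $\hat F\in\mF^{cont}$. Since $m\leq\eps$, Lemma~\ref{lem:smooth}(c) shows that $\hat F$ is $\eps$-close to $F$.

\emph{Step 4: monotonicity.} By~(\ref{eq:w}), and because $d_j=0$ outside $O_j$,
\[
G^{\hat F}_j=G^0+(1-\eps)\av\Gamma+d_j=G^0+(1-\eps)\left[\av\hat G-\av^2G^0\right]+(1-\eps)\zeta_j(\av^2G^0-G^0).
\]
The bracket equals $\av(\Gamma+e)$, so it vanishes for $\vert y\vert\geq N-1$. In case (i), it is therefore unchanged when multiplied by $\zeta_j$, and
\[
G^{\hat F}_j=\left[1-(1-\eps)\zeta_j\right]G^0+(1-\eps)\zeta_j\av\hat G,
\]
which is nonincreasing in $t$. Otherwise, $G^{\hat F}_j$ equals $G^0$ outside $I$, and it equals $(1-\eps)\av\hat G+[G^0-(1-\eps)\av^2G^0]$ on $I$. Both are nonincreasing in $t$. Thus $\hat F\in\mF$.
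\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Proposition~\ref{prop:valid}, $\sup_\mF\Theta\leq\oV$. Fix $\eps$, and take $\delta$ and $\mathcal H$ from Lemma~\ref{lem:repair}. Let $\mathcal Z$ be the compact set of quadruplets $z=(j,h,t,t')$ with $j\in\mJ$, $h\in\mathcal H$ and $t\leq t'$ in $\mathcal T_j$. Let $\lambda_z$ consist of $j$, $h$ and the point mass at $(t,t')$. For $F\in\mF^{cont}$, the slack is continuous in $z$, by the continuity of $\pi_s$ and $\mu_{j,t}$. Mixtures of the $\lambda_z$ are price systems because $\mathcal H$ is finite.

By Lemma~\ref{lem:cont}, Lemma~\ref{lem:sep} applies with $\mathcal G=\mF^{cont}$. It gives $F\in\mF^{cont}$ that satisfies~(\ref{eq:almost}) and $\Theta(F)>\oV-\eps$. Lemma~\ref{lem:repair} gives an $\eps$-close family $\hat F\in\mF$. As $\eps\to0$, $\Theta(\hat F)-\Theta(F)\to0$. Hence $\sup_\mF\Theta=\oV$.
\end{proof}

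\subsection{Common scalar grade}

\begin{proof}[Proof of Theorem~\ref{thm:common}(a)]
\emph{Step 1: compactness.} The set $K(s):=\prod_pK(p,s)$ is convex, and it is compact for weak convergence. Choose $\phi_i\in C(\mY)$ with dense linear span and $\Vert\phi_i\Vert_\infty\leq2^{-i}$. Map $F\in\mF^R$ to the element $s\mapsto(\int\phi_i\,dF_j(\cdot\vert p,s))_{i,j,p}$ of the Hilbert space $L^2(\sigma;\ell^2)$. The image $\mathcal K$ is convex and bounded. It is norm closed, since a convergent sequence has a subsequence that converges almost everywhere, and the limit can be set to $F^0$ on a null set. Hence $\mathcal K$ is weakly compact. Every functional of the form~(\ref{eq:Theta}) with this $\sigma$ is affine and, by dominated convergence, norm continuous on $\mathcal K$. It is therefore weakly continuous on $\mathcal K$.

To keep track of grades of measure zero, such as cutoffs, we use the compact product
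\[
\mathcal X:=\mathcal K\times\prod_{t:\,\sigma(\{t\})=0}K(t).
\]
Each $F\in\mF^R$ defines a point of $\mathcal X$. We evaluate $\Theta$ on the first factor.

\emph{Step 2: a limit point.} Call \emph{block} a singleton or an open interval of positive $\sigma$-measure in $[0,1]$. A singleton carries the point mass, and an interval carries the normalized restriction of $\sigma$. The average of $H_{j,h}$ over a block is a continuous function on $\mathcal X$. It is computed from $\mathcal K$ if the block has positive $\sigma$-measure, and from $K(t)$ if the block is a null singleton $\{t\}$.

A \emph{block inequality} requires that, for two blocks one of which lies entirely below the other, the average of $H_{j,h}$ be weakly larger over the higher one. The difference of the two averages is the slack of a price system, whose measure is the product of the two block measures. Apply Lemma~\ref{lem:sep} with $\mathcal G=\mF^R$ and $\mathcal Z$ finite. It shows that $\Theta\geq\oV$ and any finite set of block inequalities can be satisfied together, up to an arbitrarily small error. Let $\mathcal X^*$ be the compact set of points that satisfy all block inequalities. By the finite intersection property, some point of $\mathcal X^*$ has $\Theta\geq\oV$.

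\emph{Step 3: from $\mathcal X^*$ to $\mF^{LP}$.} Take any point of $\mathcal X^*$, and let $F\in\mF^R$ represent its first factor. Each singleton block $\{t\}$ determines an element of $K(t)$. Let $G_j^*(\cdot\vert t)$ be the average over lists of its $j$th components, with weights $\pi_t$. By the block inequalities, $H^*_{j,h}(t):=\int h\,dG^*_j(\cdot\vert t)$ is nondecreasing. In particular, $G^*$ is Borel in $t$.

The average of $H^F_{j,h}$ over a block $(t-r,t+r)$ lies between $H^*_{j,h}(t-r)$ and $H^*_{j,h}(t+r)$. By the Lebesgue differentiation theorem for $\sigma$, $H^F_{j,h}=H^*_{j,h}$ at $\sigma$-almost every continuity point of $H^*_{j,h}$ in $(0,1)$. The remaining points are countable, and equality holds by definition at atoms of $\sigma$. Countably many functions $h$ determine a distribution, so $G^F=G^*$ outside a Borel $\sigma$-null set.

For each $t$, the elements of $K(t)$ whose averages over lists equal $(G_j^*(\cdot\vert t))_{j\in\mJ}$ form a nonempty compact set. These sets have a Borel graph. Replace $F$ on the null set by a Borel selection from them. The result belongs to $\mF^{LP}$ and has the same image in $\mathcal K$. With Step~2 and Proposition~\ref{prop:valid}, this gives $\max_{\mF^{LP}}\Theta=\oV$. It also shows that the image of $\mF^{LP}$ in $\mathcal K$ is the projection of $\mathcal X^*$, and so is weakly compact.
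\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:common}(b)]
Let $F\in\mF^{LP}$, and let $c<c'$ be consecutive points of $[0,1]$ among $0$, $1$ and the cutoffs. It suffices to make $F$ continuous on $[c,c']$, subject to the constraints, by changing it on a subset of $(c,c')$ of arbitrarily small $\sigma$-measure. The pieces then fit together at the endpoints.

Let $x(s):=(\pi_s(p)F_j(y\vert p,s))_{j,y,p}$, a vector of finite dimension. On $(c,c')$, $A(p,s)$ is a fixed singleton, which is contained in $A(p,c)$ and in $A(p,c')$. Thus the constraints of $\mF^R$ on $(c,c')$ take the form $\mathsf Dx(s)\leq\beta(s)$, with a fixed matrix $\mathsf D$ and with $\beta$ continuous on $[c,c']$. The vectors $x(c)$ and $x(c')$ satisfy them too. The vector $G(s):=(G^F_j(y\vert s))_{j\in\mJ,y\in\mY}$ is nonincreasing and equals $\mathsf Cx(s)$ for a fixed matrix $\mathsf C$. By Fourier--Motzkin elimination,
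\begin{equation}\label{eq:poly}
\{\mathsf Cx:\mathsf Dx\leq\beta(s)\}=\{z:a_i\cdot z\leq\beta'_i(s)\mbox{ for all }i\},
\end{equation}
for finitely many fixed vectors $a_i$ and continuous functions $\beta_i'$.

\emph{Step 1: halving one jump.} Suppose that $d:=G(s_0)-G(s_0-)\neq0$, so that $d\leq0$. On $(s_0-r,s_0)$, add $\psi(s)d$ to $G(s)$, where $\psi$ rises linearly from $0$ to $1/2$. The new function is nonincreasing. Its left jump at $s_0$ is $d/2$, and its other jumps are unchanged.

It stays in~(\ref{eq:poly}) if $r$ is small. This is clear for constraints with $a_i\cdot d\leq0$. If $a_i\cdot d>0$, then
\[
\lim_{s\uparrow s_0}\left[a_i\cdot\left(G(s)+d/2\right)-\beta'_i(s)\right]=a_i\cdot G(s_0)-\beta_i'(s_0)-a_i\cdot d/2<0.
\]
A right jump is halved symmetrically, on $(s_0,s_0+r)$. In both cases, the $\sigma$-measure of the open interval tends to zero with $r$.

\emph{Step 2: removing all jumps.} Enumerate the one-sided jumps of $G$ on $[c,c']$ so that each appears infinitely often, and halve them in turn. At the $n$th stage, use an interval of $\sigma$-measure at most $2^{-n}\eps$. The uniform norms of the modifications sum to at most the total variation of $G$, so the functions converge uniformly. The limit $\hat G$ is nonincreasing, takes values in~(\ref{eq:poly}), and has no jumps. It equals $G$ at $c$, at $c'$, and outside a set of $\sigma$-measure at most $\eps$.

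\emph{Step 3: returning to lists.} By the theorems of Lusin and Tietze, some continuous $\tilde x$ equals $x$ at $c$, at $c'$, and outside a set of $\sigma$-measure at most $\eps$. Let $\hat x(s)$ be the Euclidean projection of $\tilde x(s)$ on the nonempty polytope $\{x:\mathsf Dx\leq\beta(s),\ \mathsf Cx=\hat G(s)\}$.

By \cite{Hoffman}, the distance from a point to the nonempty solution set of a finite system of linear inequalities is at most a constant times the largest violation, and the constant depends only on the matrix. Hence the polytope is continuous in $s$ for the Hausdorff distance, and $\hat x$ is continuous. It equals $x$ wherever $\tilde x=x$ and $\hat G=G$. Dividing by $\pi_s(p)$ gives the required family. The last claim follows from part (a) and the boundedness of $g$.
\end{proof}

\subsection{Counterfactual distributions}

\begin{proof}[Proof of Theorem~\ref{thm:cf}]
The set $\{Q_F:F\in\mathcal G\}$ is convex. By Theorems~\ref{thm:general} and~\ref{thm:common}, $\sup_{\mathcal G}\int r\,dQ_F=\oV(r)$ for all continuous $r$. Part (a) follows by separation.

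For (b), note that $\int r_n\,dQ_F$ decreases to $Q_F(y)$. Exchanging the infima over $n$ and $F$ gives the lower endpoint. We also have $\sup_{\mathcal G}Q_F(y)\leq\lim_n\oV(r_n)$, and it remains to prove the reverse inequality.

If $\mY$ is finite, then $r_n=\mmi\{\cdot\leq y\}$ on $\mY$ for large $n$, and there is nothing to prove.

If $\mathcal G=\mF^{LP}$, consider the images in $\mathcal K$ of the sets $\{F\in\mF^{LP}:\int r_n\,dQ_F\geq\lim_k\oV(r_k)\}$. They are nonempty, nested and weakly compact, by the proof of Theorem~\ref{thm:common}(a). A common point attains the bound.

Under Assumption~\ref{a:reg}, take $\eps$ with $\vert y\vert\leq1/\eps$, and take $\eta$ from Lemma~\ref{lem:repair}. Every $F\in\mF$ satisfies~(\ref{eq:almost}). By~(\ref{eq:close}), the resulting $\hat F\in\mF$ satisfies
\[
Q_{\hat F}(y)\geq Q_F(y+2\eta)-4\eps\geq\int r_n\,dQ_F-4\eps\qquad\mbox{when }1/n\leq2\eta.
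\]
Since $\eta$ does not depend on $F$, $\sup_\mF Q_F(y)\geq\lim_n\oV(r_n)-4\eps$. Let $\eps\to0$.
\end{proof}

\subsection{Examples and the role of continuity}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
In any model that satisfies the assumptions and generates the data, let $x_p(s):=\mmp[Y_{\varphi(p)}>0\vert P=p,S=s]$ for $p\in\mP'$ and $s<1/2$. Then
\[
\mmp[Y^c>0\vert S=s]=\frac1n\sum_{p\in\mP'}x_p(s),\qquad\theta(0)=-\frac1n\int_0^{1/2}\sum_{p\in\mP'}x_p(s)\,ds.
\]
At $S=1/2$ every student obtains their first choice, so $Y_k\leq Y$ for all $k$. The Roy ordering and monotonicity give
\[
\frac1n\sum_{p\in\mP':\,k\in E_p}x_p(s)\leq\mmp[Y_k>0\vert S=s]\leq\mmp[Y_k>0\vert S=1/2]\leq\frac1n.
\]
Hence $x(s)$ is feasible in~(\ref{eq:tau}), and the stated bounds are valid.

Conversely, let $x$ be feasible in~(\ref{eq:tau}), so that $x_p\leq1$. Take binary outcomes with $Y_0=0$. For $s\leq1/2-\eps$, let $\mmp[Y_k=1\vert P=p,S=s]$ equal $x_p\mmi\{k\in E_p\}$ if $p\in\mP'$, and $0$ otherwise. For $s\geq1/2$, let it equal $1/n$ for all programs $k$. Interpolate linearly in between. This family is continuous and generates the data. It satisfies the Roy ordering, because $E_p$ is an initial segment of $p$. It is monotone by the constraints in~(\ref{eq:tau}). Taking $x=0$, and then an optimal $x$ with $\eps\to0$, proves sharpness.

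For the plug-in interval, fix $y=0$ and a program $j$. For every list, $L_j=0$ and $U_j=1$ at grades below $1/2$, and $L_j=1-1/n$ at the other grades. For $s<1/2$, (\ref{eq:old}) gives $\tilde L_j=n(1-1/n)-(n-1)=0$, and likewise $\tilde U_j=n$. Each $x_p(s)$ is therefore only confined to $[0,1]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nocut}]
Let $F$ be the family of a model that generates the data and satisfies Assumptions~\ref{a:stab}, \ref{a:roy} and~\ref{a:mon}. Define $F'$ by replacing $F(\cdot\vert p,s)$ with $F^0(\cdot\vert p,s)$ wherever $A(p,s)$ has more than one element. Then $F'\in\mF^R$. The modified grades lie in the hyperplanes $\{s_k=c_k\}$, which are $\mu$-null. Hence $F$ and $F'$ give the same $\Theta_g$ and $\theta(y)$.

Fix $j$ and $t$. For $\mu_{j,t}$-almost every $s$, $s_k\neq c_k$ for all $k\neq j$. If $A(p,s)$ has more than one element at such an $s$, then $s_j=c_j$ and the assignment changes when $j$ is removed from the budget set. Thus $p(B(s))=j$, and $F_j(\cdot\vert p,s)=F^0_j(\cdot\vert p,s)$ by stability. It follows that $G_j^{F'}=G_j^F$, so $F'\in\mF^{LP}$. By Proposition~\ref{prop:valid}, $F$ obeys the bounds of Theorems~\ref{thm:general} and~\ref{thm:cf}(b). These bounds are approached within the smaller set $\mF$.
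\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Let $S$ be uniform. Let the lists be $(1)$ and $(2)$, with $\mathcal C(p)=p\cup\{0\}$. Let $Y_0=Y_2=0$, and let $Y_1$ be uniform on $[0,3]$ and independent of $S$. Put $I(s):=[1,2]$ for $s<1/2$ and $I(s):=[2,3]$ for $s\geq1/2$. For $s\neq1/2$, define
\begin{gather*}
\delta(s):=\tfrac12\vert s-\tfrac12\vert,\qquad\xi(s):=\min I(s)+\tfrac12+\tfrac12\sin(1/\delta(s)),\\
W(s):=I(s)\cap[\xi(s)-\delta(s),\xi(s)+\delta(s)],
\end{gather*}
and set $W(1/2):=\emptyset$. A student submits $(1)$ if $Y_1\in[0,1]\cup W(S)$, and $(2)$ otherwise. The indicator of $W(s)$ is continuous in $s$ as an element of $L^1$, and $\pi_s((1))\in[1/3,1/2]$. Hence the maintained conditions and Assumptions~\ref{a:stab}--\ref{a:mon} hold.

\emph{The linear program.} Give $Y_1$, conditionally on $S=s$, the density $2/3$ on $[0,1]$ and $1/3$ on $I(s)$. This distribution is stochastically monotone in $s$. Its density is at least the observed subdensity of list $(1)$, which is $1/3$ on $[0,1]\cup W(s)$. Assign the remainder to list $(2)$, on which $Y_1$ is unrestricted, and keep $Y_0=Y_2=0$. This member of $\mF^{LP}$ has $\mmp[Y_1\leq1\vert S>1/2]=2/3$.

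\emph{The identified set.} Let $F\in\mF$ and $G:=G^F_1$. Fix one side of $1/2$, and let $[a,a+1]$ be the value of $I(s)$ on that side. Arbitrarily close to $1/2$, on that side, there are compact intervals of grades on which $\xi$ decreases from $a+1$ to $a$. Fix one of them, and choose $a=y_0<\cdots<y_n=a+1$ with mesh smaller than the minimum of $\delta$ on it. Choose grades $t_1\geq\cdots\geq t_n$ in it with $\xi(t_i)=y_i$. Then $[y_{i-1},y_i]\subseteq W(t_i)$, so the data imply
\[
G(y_i\vert t_i)-G(y_{i-1}\vert t_i)\geq(y_i-y_{i-1})/3.
\]
Monotonicity gives $G(y_i\vert t_i)\leq G(y_i\vert t_{i+1})$. Summing over $i$, we obtain $G(a+1\vert t_n)-G(a\vert t_1)\geq1/3$. Let the interval of grades approach $1/2$. By continuity,
\[
G(a+1\vert1/2)-G(a\vert1/2)\geq1/3\qquad\mbox{for both }a=1\mbox{ and }a=2.
\]
Hence $G(1\vert1/2)\leq1/3$, and monotonicity gives $G(1\vert s)\leq1/3$ for $s\geq1/2$. The data give $G(1\vert s)\geq1/3$ for all $s$.
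\end{proof}

\section{Additional results}\label{app:add}

In the numerical illustration of BHLMR, the grade is common and uniform. Given $S=s$, the variables $\log Y_j$, $j\in\mJ$, are independent $N(\alpha_js,1)$ with $\alpha_j>0$. Lists are complete and follow potential outcomes, and one cutoff is zero.

\begin{proposition}
With outcomes measured in logarithms, the data from this design satisfy Assumption~\ref{a:reg}.
\end{proposition}

\begin{proof}
Nobody is assigned to the outside option. We may therefore take $\log Y_0$ to be $\min_{j\in\mJ}\log Y_j$ minus an independent standard exponential variable, without changing the data. Given $(P,S)=(p,s)$, the vector of log outcomes then has a log-concave density that is positive on the convex cone defined by $\succ_p$. Its marginal densities are positive and jointly continuous in $(y,s)$. If $j\succ_pk$, the event $\{\log Y_k\leq y<\log Y_j\}$ has positive probability. This is part (a).

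Marginals of log-concave densities are log-concave \citep{Prekopa}, and hence so are their CDFs and survival functions. Thus $\kappa_+$ is nondecreasing and $\kappa_-$ is nonincreasing. Both are positive at $0$, which gives (b).

Finally, a nonzero value of $b_j$ is at least $\min_{p,s}\pi_s(p)>0$. Moreover $G^0_j(y\vert t)=\Phi(y-\alpha_jt)$, where $\Phi$ is the standard normal CDF. This gives (c)(ii).
\end{proof}

\end{document}
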